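\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\1{{\bf 1}}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A short proof of the integral tests for minimal thinness\\
with respect to symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Song and Vondra\v{c}ek found integral tests for minimal thinness with respect to purely
discontinuous symmetric L\'evy processes, at boundary points of $\kappa$-fat open sets and at infinity.
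We prove both tests by one short argument, which uses no capacity, no Wiener-type series and no
quasi-additivity.
\end{abstract}

\section{Introduction}

A subset $E$ of an open set is minimally thin at a boundary point $z$ when the process conditioned
to die at $z$ has a chance of avoiding $E$. For the Laplacian this notion is due to Lelong-Ferrand
\cite{LF} and Na\"{\i}m \cite{Nai}, and F\"ollmer \cite{Fol} carried it over to Markov processes.
Beurling \cite{Beu}, Maz'ya \cite{Maz} and Dahlberg \cite{Dah} related it, in smooth domains, to the
convergence of $\int_E|x-z|^{-d}dx$. Aikawa \cite{A} treated NTA domains by showing that the Hardy
inequality makes the Green energy quasi-additive over Whitney cubes.

For a large class of jump processes, integral tests were obtained by Kim, Song and Vondra\v{c}ek
\cite{KSV}. Their proof localizes $\kappa$-fat sets, establishes two-sided estimates of the Green
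function up to the boundary, derives a Wiener-type criterion, and converts that criterion into an
integral by quasi-additivity. The related tests in \cite{MV, KSVb} also follow Aikawa's route.
The aim of this paper is to prove the two main theorems of \cite{KSV} without any of these four steps.

We begin with the setting, which is that of \cite{KSV}. Let $d\ge2$, and let
$j:(0,\infty)\to(0,\infty)$ be non-increasing, with $j(r)\le cj(r+1)$ for $r\ge1$. Let $X$ be a
transient, purely discontinuous, symmetric L\'evy process in $\R^d$ whose L\'evy density satisfies
$\gamma^{-1}j(|y|)\le J_X(y)\le\gamma j(|y|)$ for some $\gamma\ge1$. Put
$\Psi(|\xi|):=\int_{\R^d}(1-\cos(\xi\cdot y))j(|y|)\,dy$. The first of the following conditions is in
force throughout. The second is needed only at infinity.

\medskip\noindent
{\bf (H1)}: For some $0<\delta_1\le\delta_2<1$ and $a_1,a_2>0$,
$$a_1\lambda^{2\delta_1}\le\Psi(\lambda t)/\Psi(t)\le a_2\lambda^{2\delta_2},\qquad\lambda,t\ge1.$$
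{\bf (H2)}: For some $0<\delta_3\le\delta_4<1$ and $a_3,a_4>0$,
$$a_3\lambda^{2\delta_4}\le\Psi(\lambda t)/\Psi(t)\le a_4\lambda^{2\delta_3},\qquad0<\lambda,t\le1.$$

For an open set $D$, let $\tau_D$ be the exit time, $X^D$ the killed process, $G_D$ its Green
function and $(\EE,\FF_D)$ its Dirichlet form. Write $\delta_D(x):={\rm dist}(x,D^c)$ and
$$V(x):=\Psi(\delta_D(x)^{-1}),\qquad x\in D.$$

\begin{defn}
The Hardy inequality holds on a Borel set $U\subset D$ if, for some $H>0$,
\begin{equation}\label{e:hardy}
\int_Uv^2V\,dx\le H\,\EE(v,v),\qquad v\in\FF_D.
\end{equation}
For $U=D\cap B(z,r_0)$ this is the local Hardy inequality at $z$ with localization constant $r_0$.
\end{defn}

\begin{defn}
Let $0<\kappa\le1$. The set $D$ is $\kappa$-fat with localization radius $R$ if every ball $B(\xi,r)$
with $\xi\in\partial D$ and $0<r\le R$ contains a ball $B(A_r(\xi),\kappa r)\subset D$.
\end{defn}

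We take $A_r(\xi)$ to be measurable in $r$. The Whitney cubes of $D$ are closed cubes $Q$ with
disjoint interiors which cover $D$ and satisfy
${\rm diam}\,Q\le{\rm dist}(Q,\partial D)\le4\,{\rm diam}\,Q$.

\begin{defn}\label{d:thin}
Let $M$ be the Martin kernel of $X^D$ at a minimal Martin boundary point $z$. For $E\subset D$, let
$R^E_M$ be the infimum of the excessive functions of $X^D$ that majorize $M$ on $E$. The set $E$ is
minimally thin at $z$ if the lower semi-continuous regularization of $R^E_M$ differs from $M$.
\end{defn}

Our main object is the following result, \cite[Theorem 1.3]{KSV}.

\begin{thm}\label{t:finite}
Let $D$ be $\kappa$-fat with localization radius $R$, and suppose that the local Hardy inequality
holds at $z\in\partial D$ with localization constant $r_0$. Fix $x_0\in D$ with
$\kappa R<\delta_D(x_0)<R$. For a Borel set $E\subset D$ put
$$
I(E):=\int_{E\cap B(z,(\kappa R/4)\wedge r_0)}
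\left(\frac{G_D(x,x_0)}{G_D(A_{|x-z|}(z),x_0)}\right)^2
\frac{\Psi(\delta_D(x)^{-1})}{\Psi(|x-z|^{-1})}\,\frac{dx}{|x-z|^d}\,.
$$
(1) If $E$ is minimally thin at $z$, then $I(E)<\infty$.

\noindent
(2) If $E$ is a union of Whitney cubes and is not minimally thin at $z$, then $I(E)=\infty$.
\end{thm}

The same argument gives the test at infinity, \cite[Theorem 1.7]{KSV}. Write $x=(\wt x,x_d)$ and
$\bH_b:=\{x:x_d>b\}$.

\begin{thm}\label{t:infinite}
Assume {\bf (H2)} and $\gamma=1$. Let $D$ be open with $\bH_1\subset D\subset\bH_0$, and suppose that
the Hardy inequality holds on $D$. Let $x_0=(\wt0,5)$. For a Borel set $E\subset D$ put
$$
I_\infty(E):=\int_{E\setminus(B(0,1)\cup B(x_0,1))}|x|^d\,G_D(x,x_0)^2\,\Psi(\delta_D(x)^{-1})\,dx.
$$
(1) If $E$ is minimally thin at infinity, then $I_\infty(E)<\infty$.

\noindent
(2) If $E$ is a union of Whitney cubes and is not minimally thin at infinity, then
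$I_\infty(E)=\infty$.
\end{thm}

The ball $B(x_0,1)$ is not removed in the statement in \cite{KSV}, but part (1) requires removing some
neighborhood of $x_0$. Indeed, this ball is minimally thin at infinity, and for an $\alpha$-stable
process with $d\ge2\alpha$ the function $G_D(\cdot,x_0)^2$ is not integrable on it.

Here is the idea of the proof. Let $g:=G_D(\cdot,x_0)$ and $h:=\sqrt{gM}$. Near $z$, both integrands
are comparable to $h^2V$. The boundary Harnack principle leads to the pointwise inequality
\begin{equation}\label{e:key}
g(x)\,G_D(x,y)\,M(y)\le C\,h(x)^2h(y)^2+C\,h(x)\,G_D(x,y)\,h(y)
\end{equation}
for $x,y$ near $z$. We integrate it against $V(x)V(y)\,dx\,dy$ over $K\times K$, where
$\int_Kh^2V\,dx=1$. The first term gives $C$, and the Hardy inequality bounds the second by $CH$,
however many scales $K$ occupies. The domination principle turns this bound into part (1). For part (2)
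we write down a potential that majorizes $M$ on $E$.

Several of the ingredients are borrowed. Bounding hitting probabilities from below by an energy is
the second moment method, as in Lamperti \cite{Lam} and Benjamini, Pemantle and Peres \cite{BPP}.
The use of the Hardy inequality in this problem comes from Aikawa \cite{A}, and tests involving the
product $gM$ go back to Ancona \cite{An}. The alternative behind \eqref{e:key} is a triangle inequality
for the Na\"{\i}m kernel with one vertex at $z$; compare \cite{KV} and \cite[Lemma 6.3]{KSV}.
Moving points away from the boundary by the boundary Harnack principle is the technique of Bogdan
\cite{B}. Lemma \ref{l:carleson}, Proposition \ref{p:martin} and Lemma \ref{l:infty}(1) are estimates
that also appear in \cite{KSV}, and we prove them here. What is new is to apply the Hardy inequality
to all scales at once, through \eqref{e:key}. The capacitary criteria of \cite{KSV}, which are of
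independent interest, are neither used nor reproved.

Section \ref{s:green} states the known results on which we rely and draws two consequences.
Section \ref{s:martin} contains the estimates of the Martin kernel. Theorem \ref{t:finite} is proved in
Section \ref{s:finite}, and Theorem \ref{t:infinite} in Section \ref{s:infinite}.

We end with some conventions. We abbreviate $G:=G_D$, $\delta:=\delta_D$ and
$Gf(x):=\int_DG(x,y)f(y)\,dy$. Functions on $D$ are set equal to zero outside $D$ and at the cemetery.
Constants $c$ are positive and may change from line to line. They may depend on $X$, $D$, $z$ and
$x_0$, but not on variable points or radii unless we say so. The relation $f_1\asymp f_2$ means
$c^{-1}f_2\le f_1\le cf_2$.

\section{Green function bounds}\label{s:green}

Until the end of Section \ref{s:finite}, $D$, $z$ and $x_0$ are as in Theorem \ref{t:finite}. Set
$\Phi(r):=1/\sup_{s\le1/r}\Psi(s)$ and $\theta(r):=\Phi(r)r^{-d}$. By \cite[Proposition 2]{BGR1} and
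\cite[Lemma 1]{G}, we have $\Psi(1/r)\asymp1/\Phi(r)$ and
$\Phi(r)\le\Phi(\lambda r)\le4\lambda^2\Phi(r)$ for $\lambda\ge1$. As $d\ge2$, it follows that
\begin{equation}\label{e:theta}
\lambda^{-d}\theta(r)\le\theta(\lambda r)\le4\theta(r),\qquad r>0,\ \lambda\ge1.
\end{equation}

A function $u\ge0$ is regular harmonic in an open set $U$ if $u(x)=\E_x[u(X_{\tau_U});\tau_U<\infty]$
on $U$. It is harmonic in $D$ if it is regular harmonic in every open $U$ with compact closure in $D$.
Harmonic functions are continuous. The next theorem collects results of \cite{KSVm}, which are also
the starting point of \cite{KSV}.

\begin{thm}\label{t:known}
(1) {\rm\cite[Theorem 2.18(ii), Remark 2.21]{KSVm}} There is $c$ with the following property. Let
$w\in\R^d$ and $0<r<1$. Let $u,v\ge0$ be regular harmonic in $D\cap B(w,r)$ and vanish a.e.\ on
$B(w,r)\setminus D$. Then $u(x)v(x')\le c\,u(x')v(x)$ for $x,x'\in D\cap B(w,r/2)$. Under {\bf (H2)}
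this holds for all $r>0$. The open set $D$ may be arbitrary.

\noindent
(2) {\rm\cite[Theorem 2.19, Lemma 2.14]{KSVm}} For $L,T\ge1$ there is $c=c(L,T)$ with the following
property. If $U$ is open with ${\rm diam}\,U\le T$ and $x,y\in U$, then
$G_{\R^d}(x,y)\le c\,\theta(|x-y|)$. If moreover $|x-y|\le L(\delta_U(x)\wedge\delta_U(y))$, then
$G_U(x,y)\ge c^{-1}\theta(|x-y|)$.

\noindent
(3) {\rm\cite[Theorem 3.13]{KSVm}} If $D$ is $\kappa$-fat, then $z\in\partial D$ corresponds to exactly
one Martin boundary point, and this point is minimal. Its kernel
\begin{equation}\label{e:M}
M(x)=\lim_{D\ni y\to z}\frac{G(x,y)}{g(y)},\qquad x\in D,
\end{equation}
is strictly positive, harmonic in $D$, and excessive for $X^D$.
\end{thm}

If $y\notin\overline B(w,r)$, then $G(\cdot,y)$ is regular harmonic in $D\cap B(w,r)$. So part (1)
gives, for $0<r<1$,
\begin{equation}\label{e:bhp}
\frac{G(x,y)}{G(x,y')}\asymp\frac{G(x',y)}{G(x',y')},\qquad
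x,x'\in D\cap B(w,r/2),\quad y,y'\in D\setminus\overline B(w,r).
\end{equation}
We refer to $y,y'$ as the poles. Part (2), applied to $U=D\cap B(x,2T)$, gives $c=c(L,T)$ such that for
$x,y\in D$ with $|x-y|\le T$,
\begin{align}
G(x,y)&\le c\,\theta(|x-y|),\label{e:upper}\\
G(x,y)&\ge c^{-1}\theta(|x-y|)\qquad\text{if }|x-y|\le L(\delta(x)\wedge\delta(y)).\label{e:lower}
\end{align}
In particular $g$, like $M$ and $V$, is bounded between positive constants on each compact subset
of $D\setminus\{x_0\}$.

\begin{lemma}\label{l:harnack}
Let $x\in D$, $0<s\le\delta(x)\wedge1$ and $|x'-x|<s/4$. Then $G(x',y)\asymp G(x,y)$ for all $y\in D$
with $|y-x|>s/2$, and $M(x')\asymp M(x)$.
\end{lemma}
\pf
Pick $a$ with $|a-x|=3s/4$. The points $x,x',a$ are at distance at least $s/4$ from $D^c$, and
$s/2\le|x'-a|\le s$. Hence $G(x,a)\asymp\theta(s)\asymp G(x',a)$. The first claim follows from
\eqref{e:bhp} in $B(x,s/2)$ with poles $y,a$. For the second, divide by $g(y)$ and let $y\to z$.
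\qed

\begin{lemma}\label{l:hardy}
Suppose that \eqref{e:hardy} holds on $U$.

\noindent
(1) For every $\varepsilon>0$, $\int_{U\setminus B(x_0,\varepsilon)}g^2V\,dx<\infty$.

\noindent
(2) If $f\ge0$ is bounded, Borel and vanishes outside a compact subset of $U$, then
$$\int_DfV\,G(fV)\,dx\le H\int_Df^2V\,dx.$$
\end{lemma}
\pf
Let $\varphi\ge0$ be bounded with compact support in $D$. By transience $G\varphi$ is bounded. For
$\lambda>0$, the $\lambda$-resolvent $v$ of $X^D$ applied to $\varphi$ lies in $\FF_D$, and
$\EE(v,v)+\lambda\int v^2dx=\int\varphi v\,dx$. Since $v\uparrow G\varphi$ as $\lambda\downarrow0$,
\eqref{e:hardy} yields
\begin{equation}\label{e:dual}
\int_U(G\varphi)^2V\,dx\le H\int_D\varphi\,G\varphi\,dx<\infty.
\end{equation}
For (1), take $\varphi=\1_{B(x_0,s/4)}$ with $s=\varepsilon\wedge\delta(x_0)\wedge1$. By Lemma
\ref{l:harnack}, $g\le c(\varepsilon)G\varphi$ outside $B(x_0,\varepsilon)$. For (2), take $\varphi=fV$
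and $J:=\int\varphi\,G\varphi\,dx$. The Cauchy--Schwarz inequality and \eqref{e:dual} give
$J^2\le HJ\int f^2V\,dx$.
\qed

\section{Martin kernel estimates}\label{s:martin}

Put
$$\rho(x):=|x-z|,\qquad D_r:=\{x\in D:\rho(x)<r\},\qquad r_1:=\kappa(R\wedge1)/16,$$
and write $A_r$ for $A_r(z)$. Note that $\rho(x_0)>\kappa R\ge16r_1$.

\begin{lemma}\label{l:far}
If $y\in D_{r_1}$, $x\in D$ and $\rho(x)\ge4\rho(y)$, then $G(x,y)\asymp M(x)g(y)$.
\end{lemma}
\pf
By \eqref{e:bhp} in $B(z,3\rho(y))$ with poles $x,x_0$, we have $G(x,y)/g(y)\asymp G(x,y')/g(y')$
whenever $\rho(y')\le\rho(y)$. Let $y'\to z$.
\qed

\begin{lemma}\label{l:carleson}
If $r\le4r_1$, $x,x'\in D_r$ and $\delta(x')\ge\kappa r/16$, then $g(x)\le c\,g(x')$.
\end{lemma}
\pf
The point $a:=A_{3r/\kappa}$ satisfies $3r\le\delta(a)\le\rho(a)<3r/\kappa$. So $|x-a|$ and $|x'-a|$
lie in $[2r,4r/\kappa]$, and \eqref{e:upper}--\eqref{e:lower} give
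$G(x,a)\le c\,\theta(r)\le c\,G(x',a)$. Now apply \eqref{e:bhp} in $B(z,2r)$ with poles $x_0,a$.
\qed

\begin{prop}\label{p:martin}
For $x\in D_{r_1}$ and $r=\rho(x)$,
$$\frac{M(x)}{g(x)}\asymp\frac{\theta(r)}{g(A_r)^2}\,.$$
\end{prop}
\pf
There is $x'\in D\cap B(x,r/4)$ with $\delta(x')\ge\kappa r/8$. Indeed, if $\delta(x)\ge r/8$ take
$x'=x$. Otherwise take $x'=A_{r/8}(\xi)$, where $\xi$ is a boundary point nearest to $x$.
Let $y:=A_{r/4}$. Lemma \ref{l:far}, followed by \eqref{e:bhp} in $B(x,r/2)$ with poles $y,x_0$, gives
\begin{equation}\label{e:move}
\frac{M(x)}{g(x)}\asymp\frac{G(x,y)}{g(x)g(y)}\asymp\frac{G(x',y)}{g(x')g(y)}\,.
\end{equation}
The points $x'$, $y$, $A_r$ lie in $D_{2r}$, at distance at least $\kappa r/8$ from $D^c$. Hence
$g(x')\asymp g(y)\asymp g(A_r)$ by Lemma \ref{l:carleson}. Since $r/2\le|x'-y|\le3r/2$, we also have
$G(x',y)\asymp\theta(r)$.
\qed

\begin{lemma}\label{l:key}
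There is $C$ such that \eqref{e:key} holds for all $x,y\in D_{r_1}$.
\end{lemma}
\pf
Let $r=\rho(x)$ and $s=\rho(y)$. If $r\ge4s$, Lemma \ref{l:far} bounds the left side of \eqref{e:key}
by $c\,h(x)^2h(y)^2$.

If $r<4s$, then $\theta(s)\le c\,\theta(r)$ by \eqref{e:theta}, and $g(A_r)\le c\,g(A_s)$ by Lemma
\ref{l:carleson} in $D_{4s}$. So Proposition \ref{p:martin} gives
\begin{equation}\label{e:near}
\frac{M(y)}{g(y)}\le c\,\frac{M(x)}{g(x)}\,.
\end{equation}
Multiplying by $g(x)^2g(y)M(y)$ and taking square roots, we get $g(x)M(y)\le c\,h(x)h(y)$.
The left side of \eqref{e:key} is thus at most $c\,h(x)G(x,y)h(y)$.
\qed

\section{Minimal thinness at a finite boundary point}\label{s:finite}

Since $M$ is excessive and continuous, Definition \ref{d:thin} can be restated as Beurling's minimum
principle: $E$ is {\em not} minimally thin at $z$ if and only if every excessive function that majorizes
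$M$ on $E$ majorizes $M$ on $D$. We need three classical facts, whose short proofs we include.

\begin{lemma}\label{l:classical}
Let $u$ be excessive for $X^D$ and let $f\ge0$ be Borel.

\noindent
(1) If $f$ vanishes outside a compact set $F\subset D$ and $Gf\le u$ on $F$, then $Gf\le u$ on $D$.

\noindent
(2) If $a\ge0$ and $u\ge aM$ on $D$, then $u-aM$ is excessive.

\noindent
(3) If $Gf(x_0)<\infty$, then $Gf$ does not majorize $M$ on $D$.
\end{lemma}
\pf
(1) Let $S$ be the entrance time of $X^D$ into $F$. By the strong Markov property and optional stopping,
$$Gf(x)=\E_x[Gf(X^D_S);S<\infty]\le\E_x[u(X^D_S);S<\infty]\le u(x).$$

For the other parts, let $\tau_n$ be the exit times from open sets $U_n\uparrow D$ with compact
closures in $D$. By quasi-left-continuity, $\tau_n\uparrow\tau_D$ almost surely.

(2) For $x\in U_n$ we have $M(x)=\E_xM(X^D_{t\wedge\tau_n})$ by harmonicity, and
$u(x)\ge\E_xu(X^D_{t\wedge\tau_n})$. So $w:=u-aM\ge0$ satisfies $w(x)\ge\E_x[w(X_t);t<\tau_n]$.
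Letting $n\to\infty$ gives $w(x)\ge\E_xw(X^D_t)$. The right side tends to $w(x)$ as $t\downarrow0$,
because $u$ and $M$ are excessive.

(3) Otherwise, by dominated convergence,
$$1=\E_{x_0}M(X^D_{\tau_n})\le\E_{x_0}Gf(X^D_{\tau_n})
=\E_{x_0}\int_{\tau_n}^{\tau_D}f(X_t)\,dt\longrightarrow0,$$
which is absurd.
\qed

The two halves of the theorem will be stated in terms of the measure
$$\nu(dx):=g(x)M(x)V(x)\,dx=h(x)^2V(x)\,dx.$$

\begin{prop}\label{p:nonthin}
Suppose that \eqref{e:hardy} holds on $D_{r_0}$. If $E$ is Borel and $\nu(E\cap D_r)=\infty$ for every
$r>0$, then $E$ is not minimally thin at $z$.
\end{prop}
\pf
Let $b:=C(1+H)$, with $C$ from Lemma \ref{l:key}. We claim that
\begin{equation}\label{e:claim}
w\text{ excessive and }w\ge M\text{ on }E\quad\Longrightarrow\quad w\ge M/(6b)\text{ on }D.
\end{equation}

Let $r<r_0\wedge r_1$. The measure $\nu$ has a locally bounded density on $D_r$. So we can find a compact
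set $K\subset E\cap D_r$ with $\nu(K)=1$: take one with $\nu(K)\ge1$ and cut it by a hyperplane.
Put $f:=MV\1_K$. By \eqref{e:key} and Lemma \ref{l:hardy}(2) applied to $h\1_K$,
$$
\int_K\frac{Gf}{M}\,d\nu=\int_K\int_Kg(x)G(x,y)M(y)\,V(x)V(y)\,dy\,dx
\le C\nu(K)^2+CH\nu(K)=b.
$$
By Chebyshev's inequality, $\nu(K\cap\{Gf\le2bM\})\ge1/2$. Choose a compact subset $F$ of this set with
$\nu(F)\ge1/3$. Then $G(f\1_F)\le2bw$ on $F$, hence on $D$ by Lemma \ref{l:classical}(1). That is,
for every $x\in D$,
$$
2b\,w(x)\ge\int_F\frac{G(x,y)}{g(y)}\,\nu(dy)\ge\frac13\inf_{y\in D_r}\frac{G(x,y)}{g(y)}\,.
$$
Letting $r\to0$ and using \eqref{e:M}, we obtain \eqref{e:claim}.

Now let $u$ be excessive with $u\ge M$ on $E$, and suppose that $a:=\inf_Du/M<1$. The function
$w:=(u-aM)/(1-a)$ is excessive by Lemma \ref{l:classical}(2). It majorizes $M$ on $E$, and
$\inf_Dw/M=0$. This contradicts \eqref{e:claim}. Hence $u\ge M$ on $D$.
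\qed

\begin{prop}\label{p:thin}
If $E$ is a union of Whitney cubes and $\nu(E\cap D_r)<\infty$ for some $r>0$, then $E$ is minimally
thin at $z$.
\end{prop}
\pf
We may assume $r\le r_1$. Fix a closed ball $B\subset D_{r/8}$ and put
$f:=MV\1_{(E\cap D_r)\cup B}$. Then $Gf(x_0)=\nu((E\cap D_r)\cup B)<\infty$. By Lemma
\ref{l:classical}(3), it suffices to show that a constant multiple of the excessive function $Gf$
majorizes $M$ on $E$.

Let $x\in E$. If $\rho(x)\ge r/2$, then Lemma \ref{l:far} gives $Gf(x)\ge c\,\nu(B)M(x)$.

If $\rho(x)<r/2$, let $Q\subset E$ be a Whitney cube containing $x$, and let $\ell$ be its diameter.
For $y\in Q$ we have $\ell\le\delta(y)\le5\ell$. In particular $\ell\le\rho(x)<1$, and
\begin{equation}\label{e:cube}
\rho(y)\le2\rho(x),\qquad y\in Q,
\end{equation}
so $Q\subset E\cap D_r$. The set $Q\cap B(x,\ell/4)$ has volume at least $c\,\ell^d$. For $y$ in this
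set, $G(x,y)\ge c\,\theta(\ell)$ by \eqref{e:lower}, $M(y)\ge cM(x)$ by Lemma \ref{l:harnack}, and
$V(y)\ge c/\Phi(\ell)$. Therefore
$Gf(x)\ge c\,\ell^d\theta(\ell)\Phi(\ell)^{-1}M(x)=cM(x)$.
\qed

\noindent{\bf Proof of Theorem \ref{t:finite}:}
Let $r_*:=(\kappa R/4)\wedge r_0$ and $0<r<r_1\wedge r_*$. The integrand of $I(E)$ is comparable to
$$\Lambda(x):=\frac{\theta(\rho(x))}{g(A_{\rho(x)})^2}\,g(x)^2V(x).$$
On $D_r$ we have $\Lambda\asymp gMV$, by Proposition \ref{p:martin}. For $x\in D_{r_*}\setminus D_r$,
the points $A_{\rho(x)}$ stay in a compact subset of $D\setminus\{x_0\}$, so
$\Lambda(x)\le c(r)g(x)^2V(x)$. Since also $|x-x_0|\ge3\kappa R/4$, Lemma \ref{l:hardy}(1) shows that
$\Lambda$ is integrable on $D_{r_*}\setminus D_r$. Thus $I(E)<\infty$ if and only if
$\nu(E\cap D_r)<\infty$ for some $r>0$. Part (1) now follows from Proposition \ref{p:nonthin}, and
part (2) from Proposition \ref{p:thin}.
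\qed

\begin{remark}{\rm
Part (2) does not use the Hardy inequality. Proposition \ref{p:nonthin} does not use the particular
form of $V$, so it holds for every locally bounded Borel weight $V\ge0$ satisfying \eqref{e:hardy}.}
\end{remark}

\section{Minimal thinness at infinity}\label{s:infinite}

Now let $X$, $D$ and $x_0$ be as in Theorem \ref{t:infinite}, and let $z=\infty$. The statement of that
theorem presupposes that infinity corresponds to a single Martin boundary point, which is minimal; see
\cite[Theorem 7.1]{KSV} and, for a general result, \cite[Theorem 1.3]{KSVa}. The kernel $M$ is given by
\eqref{e:M} with $|y|\to\infty$, and it is positive, harmonic and excessive. In this section
$$\rho(x):=1/|x|,\qquad D_r:=\{x\in D:\rho(x)<r\},\qquad r_1:=1/40.$$

We use one more known estimate, the time integral of the half-space heat kernel bounds in
\cite[Theorem 5.8]{BGR3} (see also \cite{CK}):
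\begin{equation}\label{e:half}
G_{\bH_0}(x,y)\asymp\theta(|x-y|)\left(1\wedge\frac{\Phi(x_d)}{\Phi(|x-y|)}\right)^{1/2}
\left(1\wedge\frac{\Phi(y_d)}{\Phi(|x-y|)}\right)^{1/2},\qquad x,y\in\bH_0.
\end{equation}
We have $G_{\bH_1}\le G\le G_{\bH_0}$, and $\Phi(t-1)\asymp\Phi(t)$ for $t\ge2$. So \eqref{e:half} also
holds for $G$ when $x_d,y_d\ge2$.

The bounds of Section \ref{s:green} now hold at all scales. For \eqref{e:bhp} this is part of Theorem
\ref{t:known}(1). For \eqref{e:upper} it follows from $G\le G_{\bH_0}$. For \eqref{e:lower}, if
$2L<|x-y|\le L(\delta(x)\wedge\delta(y))$, then $x_d\wedge y_d\ge|x-y|/L>2$ and \eqref{e:half} applies.
Consequently Lemma \ref{l:harnack} holds for all $s\le\delta(x)$. Lemmas \ref{l:hardy} and
\ref{l:classical} are unchanged.

\begin{lemma}\label{l:infty}
(1) For $x\in D_{r_1}$, $M(x)\asymp|x|^dg(x)$.

\noindent
(2) Lemmas \ref{l:far} and \ref{l:key} hold with the present $\rho$ and $r_1$.
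\end{lemma}
\pf
We first prove Lemma \ref{l:far}. Let $|y|>40$ and $|x|\le|y|/4$. For $|y'|\ge|y|$, apply \eqref{e:bhp}
in $B(0,3|y|/4)$ to the points $x,x_0$ with poles $y,y'$. This gives
$G(x,y)/g(y)\asymp G(x,y')/g(y')$, and we let $|y'|\to\infty$.

For (1), let $r=|x|>40$, $y:=(\wt0,4r)$ and $x':=x+(\wt0,r/4)$. Lemma \ref{l:far}, followed by
\eqref{e:bhp} in $B(x,3r/4)$ with poles $y,x_0$, gives \eqref{e:move}. The heights $x'_d$, $y_d$ and the
mutual distances of $x',y,x_0$ are all comparable to $r$. So \eqref{e:half} yields
$$G(x',y)\asymp\Phi(r)r^{-d},\qquad g(x')\asymp g(y)\asymp\Phi(r)^{1/2}r^{-d}.$$
Substituting into \eqref{e:move} proves (1).

Finally, let $x,y\in D_{r_1}$. If $\rho(x)\ge4\rho(y)$, Lemma \ref{l:far} applies. Otherwise $|y|<4|x|$,
and (1) gives \eqref{e:near}. In either case \eqref{e:key} follows as in Lemma \ref{l:key}.
\qed

\noindent{\bf Proof of Theorem \ref{t:infinite}:}
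Since $0\notin D$, any two points $x,y$ of a Whitney cube satisfy $|x-y|\le\delta(y)\le|y|$. This gives
\eqref{e:cube}. The restriction $\ell<1$ in the proof of Proposition \ref{p:thin} is no longer needed.
So, by Lemma \ref{l:infty}(2), the proofs of Propositions \ref{p:nonthin} and \ref{p:thin} apply as
written.

Let $r\le r_1$. On $D_r$, the integrand of $I_\infty(E)$ is comparable to $gMV$, by Lemma
\ref{l:infty}(1). On $D\setminus(D_r\cup B(x_0,1))$ it is at most $r^{-d}g^2V$, which is integrable there
by Lemma \ref{l:hardy}(1). Thus $I_\infty(E)<\infty$ if and only if $\nu(E\cap D_r)<\infty$ for some
$r>0$, and the two propositions complete the proof.
\qed

\end{document}
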